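\documentclass[doublecol]{epl2}

\usepackage{amsmath,amssymb}
\usepackage{times}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\eps}{\epsilon}

\title{Sedimentation of dilute swimmers: the exact profile down to the wall}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{In two and three dimensions, the steady state of noninteracting swimmers sedimenting onto a hard wall has been known explicitly only far from the wall, and only up to an amplitude. Here we derive the joint distribution of height and orientation at all heights, including the layer of particles in contact with the wall. One formula covers isotropic tumbles, a family of forward-biased tumbles of arbitrary persistence, and active Brownian particles. For isotropic tumbles in 3D, we show that the familiar exponential term holds an exponentially small share of the suspended particles near gravitational collapse. For active Brownian particles we obtain every coefficient of the mode expansion, and the exponent and amplitude of the singularity in the wall layer.}

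\begin{document}

\maketitle

Swimming bacteria and self-propelled colloids have become standard systems in which to ask what replaces the Boltzmann distribution when detailed balance is lost. Sedimentation is among the simplest forms of this question. Dilute Brownian particles follow Perrin's exponential law all the way to the bottom of their container. Swimmers do not: a finite fraction of them push against the wall, and a boundary layer separates these from the exponential part of the profile.

Tailleur and Cates~\cite{TC} considered run-and-tumble particles with swim speed $v$, tumble rate $\alpha$ and sedimentation speed $v_T<v$. They showed that in 3D the density far above the wall is proportional to $e^{-\kappa z}$, where
\begin{equation}
\ln\frac{\kappa(v_T+v)+\alpha}{\kappa(v_T-v)+\alpha}=\frac{2\kappa v}{\alpha}.
\label{TC}
\end{equation}
They did not determine the amplitude of this distal term, nor the proximal profile. Distal solutions were later found in 2D, both for tumbling swimmers and for active Brownian particles (ABPs)~\cite{Solon}, and tested on Janus colloids~\cite{Ginot}. The harmonic trap, also raised in~\cite{TC}, has recently been solved in any dimension~\cite{trap}.

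Walls have proved harder, except in 1D~\cite{GT}. For sedimenting ABPs in 2D the profile has been expanded in separable modes, but the coefficients were found numerically, by iteration~\cite{Wagner} or, with translational noise, by truncation~\cite{Hermann}. Without gravity there are asymptotic and numerical results for tumbling particles~\cite{Elgeti,Frydel}. For ABPs there is a low-P\'eclet expansion~\cite{Baouche}, and a local similarity solution whose amplitude the local analysis leaves free~\cite{Tzella}. We know of no explicit solution of the whole sedimentation problem in 2D or 3D.

Below we give such a solution, eq.~\eqref{main}, for a family of models that has isotropic tumbling and ABPs as its two ends. The idea is that time reversal turns the condition of zero flux into a scalar Wiener--Hopf equation.

The tools are classical. Time reversal is used as by Loynes~\cite{Loynes}; it underlies the duality between hard and absorbing walls exploited in~\cite{GT,Frydel,Baouche}. Factorization by a phase function follows Rogers~\cite{Rogers} and transport theory~\cite{Case}. It has also been applied to other two-way diffusion equations, where it leads to infinite products~\cite{halfrange}. For isotropic tumbles, an integral representation of the transformed profile could alternatively be extracted, by duality, from the survival probability of~\cite{DMS}.

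\textit{Model:} Let $d=2$ or $3$, and let $c$ be the cosine of the angle between the swim direction and the upward vertical. The vertical velocity is
\begin{equation}
w(c)=v(c-\eps),\qquad \eps=v_T/v\in(0,1).
\end{equation}
Brackets $\langle\cdot\rangle$ denote the uniform average over directions. Its weight is $\omega(c)=1/2$ in 3D and $\omega(c)=1/(\pi\sqrt{1-c^2})$ in 2D. On functions of $c$ the angular Laplacian is $\Delta f=(pf')'/\omega$, with $p=(1-c^2)\omega$.

As in~\cite{Wagner,Elgeti,Frydel,Tzella}, the wall exerts no torque and there is no translational noise. Thus $\dot z=w$ for $z>0$, and $\dot z=\max(w,0)$ at $z=0$.

Tumbles occur at rate $\alpha$ and take no physical time. We borrow their form from a description of \textit{E. coli}~\cite{Saragosti}. During a tumble the direction diffuses, with generator $\Delta$, for an exponentially distributed internal time of mean $\sigma$. The mean cosine of the turning angle is then $1/[1+(d-1)\sigma]$, which can take any value between 0 and 1. We write $D_r=\alpha\sigma$.

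We treat the two limiting models alongside the general one. The case $D_r=\infty$ is the isotropic tumbling of~\cite{TC}. The case $\alpha=\infty$ is an ABP with rotational diffusivity $D_r$.

\textit{Time reversal:} Let $X(t',t)$ be the integral of $w$ from $t'$ to $t$. The equation of motion, wall included, is solved by
\begin{equation}
z(t)=\max\Big\{z(0)+X(0,t),\ \max_{0\le t'\le t}X(t',t)\Big\}.
\end{equation}
The first entry tends to $-\infty$, since $\langle w\rangle=-v_T$. In the second we may reverse time, because the orientation by itself obeys detailed balance. Hence there is a unique steady state. In it, the height $Z$ of a particle with orientation $c$ is distributed as the largest upward displacement ever reached by a swimmer that starts with orientation $c$ and meets no wall.

We cut this free trajectory when its orientation first reaches $c=\eps$, and call $W_c$ the displacement up to the cut. For finite $\alpha$ the cut falls inside a tumble, whose remaining internal time is again exponential. For isotropic tumbling we simply cut at the first tumble. In every case the motion after the cut is independent of the motion before it, and its law does not depend on $c$. Let $M\ge0$ be its largest upward displacement. Before the cut $w$ keeps one sign, so that
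\begin{equation}
Z\overset{\rm law}{=}\max(0,\,W_c+M),
\label{split}
\end{equation}
with $W_c$ and $M$ independent. It remains to find their laws.

\textit{Angular problem:} Define $\psi_k(c)=\E\,e^{kW_c}$, at first for imaginary $k$. A run contributes a factor $(1-kw/\alpha)^{-1}$. Therefore $\psi_k=h_k/(1-kw/\alpha)$, where $h_k$ is the same expectation for a swimmer that begins with a tumble.

In internal time the orientation is a Brownian motion, interrupted by runs at rate $1/\sigma$. The Feynman--Kac formula gives $\sigma\Delta h_k+\psi_k-h_k=0$ on either side of $\eps$, that is,
\begin{equation}
D_r\Delta h_k+\frac{kw\,h_k}{1-kw/\alpha}=0,\qquad h_k(\eps)=1.
\label{ode}
\end{equation}
For ABPs, \eqref{ode} is the Feynman--Kac formula in physical time. For isotropic tumbles, $h_k=1$.

Let $y_\pm(c;k)$ be the solutions of this differential equation that are analytic and equal to 1 at $c=\pm1$. Then $h_k=y_\pm(c;k)/y_\pm(\eps;k)$ for $c\gtrless\eps$. For ABPs in 2D the $y_\pm$ are Mathieu functions. The solution will be built from
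\begin{equation}
R(k)=\langle w\psi_k\rangle,\qquad N(k)=-v_T/R(k).
\label{RN}
\end{equation}

We integrate \eqref{ode} over both sides of $\eps$, once as it stands and once multiplied by $\bar h_k$. With $\mathcal E(f)=\langle(1-c^2)|f'|^2\rangle$, this gives
\begin{align}
R&=\frac{D_r\,p(\eps)}{k}\big[h_k'(\eps^+)-h_k'(\eps^-)\big]\label{jump}\\
&=\langle w|\psi_k|^2\rangle-\frac{\bar k}{\alpha}\langle w^2|\psi_k|^2\rangle-\frac{D_r}{k}\mathcal E(h_k),\label{energy}
\end{align}
and so
\begin{equation}
\frac{\im R}{\im k}=\frac{\langle w^2|\psi_k|^2\rangle}{\alpha}+\frac{D_r\,\mathcal E(h_k)}{|k|^2}>0.
\label{pos}
\end{equation}
For isotropic tumbles, (\ref{energy},\ref{pos}) hold by inspection, without the $\mathcal E$ terms.

Suppose that $y_\pm(\eps;k)$ vanished at a nonreal $k$. The same integration on one side would then make the positive expression in \eqref{pos}, formed with $y_\pm$, vanish, which is impossible. Also $y_\pm=1$ at $k=0$. Thus $\psi_k$ and $N$ are analytic for nonreal $k$ and near $k=0$. Moreover $N(0)=1$, and $N$ maps the upper half-plane into itself.

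Any analytic map of the upper half-plane into itself can be written as
\begin{equation}
\beta_0+\beta_1k+\int\Big[\frac1{s-k}-\frac{s}{1+s^2}\Big]\nu(ds).
\label{herg}
\end{equation}
Here $\beta_0$ is real, $\beta_1\ge0$, and $\pi\nu\ge0$ is the boundary value of the imaginary part, with $\int\nu(ds)/(1+s^2)<\infty$. The logarithm of such a map has the same form, with $\beta_1=0$ and a density between 0 and 1~\cite{AD}. Applied to $\ln N$, this gives $N=N_+N_-$, where
\begin{align}
N_\pm(k)&=\exp\int_{\pm s>0}\Big[\frac1{s-k}-\frac1s\Big]\xi(s)\,ds,\label{Npm}\\
\xi(s)&=\frac1\pi\arg N(s+i0)\in[0,1].
\end{align}

The phase $\xi$ vanishes on some interval $(-k_0,k_0)$. When $s$ and $\re k$ have opposite signs, the real part of the bracket in \eqref{Npm} has a fixed sign. Replacing $\xi$ by 0 or by 1 outside the interval therefore yields
\begin{equation}
\begin{aligned}
1\le|N_+(k)|^{-1}&\le|1-k/k_0|,&&\re k\le0,\\
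1\le|N_-(k)|&\le|1+k/k_0|,&&\re k\ge0.
\end{aligned}
\label{bounds}
\end{equation}

\textit{Sedimentation:} Consider, on the whole real line, the signed measure
\begin{equation}
j(dz)=\big\langle w\,\Prob(W_c+M\in dz)\big\rangle .
\end{equation}
By \eqref{split}, its restriction to $z>0$ is the steady particle flux. This vanishes, because stationarity gives $\E[w\,g'(Z)]=0$ for every continuous $g'$ of compact support in $z>0$. For $z\le0$ only orientations with $w<0$ contribute, since otherwise $W_c>0$. The total mass of $j$ is $-v_T$.

It follows that $-j/v_T$ is the probability law of some variable $Y\le0$. Fourier transformation gives $R(k)\,\E e^{kM}=-v_T\,\E e^{kY}$, or
\begin{equation}
\frac{\E\,e^{kM}}{N_+(k)}=N_-(k)\,\E\,e^{kY},\qquad \re k=0.
\label{WH}
\end{equation}
The left side is analytic for $\re k<0$ and the right side for $\re k>0$. Both are continuous up to the imaginary axis, so together they define an entire function. By \eqref{bounds} it grows at most linearly, and hence it equals $1+\beta k$. It is also positive on the whole real axis, which forces $\beta=0$. Therefore
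\begin{equation}
\E\,e^{kM}=N_+(k),\qquad \E\,e^{kY}=1/N_-(k).
\label{MY}
\end{equation}

Let $F(z,c)$ be the probability that a particle of orientation $c$ lies above $z>0$. Combining \eqref{split} and \eqref{MY}, we obtain our main result:
\begin{equation}
F(z,c)=\int_{\gamma-i\infty}^{\gamma+i\infty}\frac{dk}{2\pi i\,k}\,e^{-kz}\,N_+(k)\,\psi_k(c),
\label{main}
\end{equation}
for any sufficiently small $\gamma>0$. The normalized steady state is
\begin{equation}
P(z,c)=\omega(c)\big[m(c)\,\delta(z)-\partial_zF(z,c)\big],
\end{equation}
where $m(c)=1-F(0^+,c)$ describes the particles on the wall. Their total fraction is $\Phi=\langle m\rangle$. No unknown constant or boundary condition remains.

The result also has a real form. The factor $N_+$ maps the upper half-plane into itself and is bounded on the negative axis. Its representation \eqref{herg} thus reduces to $N_+(k)=N_+(-\infty)+\int s\,a(ds)/(s-k)$, with $a\ge0$. This means that
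\begin{equation}
\begin{aligned}
\Prob(M>z)&=\int e^{-sz}\,a(ds),\\
\pi s\,a(ds)&=\im N_+(s+i0)\,ds,
\end{aligned}
\label{mix}
\end{equation}
where poles count as atoms. For $c<\eps$ we have $W_c<0$, and averaging \eqref{mix} over $W_c$ gives
\begin{equation}
F(z,c)=\int e^{-sz}\,\psi_s(c)\,a(ds),\qquad z\ge0.
\label{down}
\end{equation}
Setting $z=0$ yields $m(c)$ for $c<\eps$. For $c>\eps$, $m(c)=0$.

\textit{Distal amplitude:} Let $k_*$ be the smaller of $\alpha/(v-v_T)$ and the first positive zero, if any, of $y_+(\eps;k)$. The transform of a probability law converges up to its first real singularity, so $h_k$ and $\psi_k$ keep their meaning on $(0,k_*)$. There $\psi_k\le1$ for $c<\eps$, and $h_k\ge1$ for $c>\eps$.

As $k\to k_*$, either $h_k$ diverges near $c=1$, or $\langle(1-kw/\alpha)^{-1}\rangle$ diverges because $d\le3$. In both cases $R\to+\infty$. By \eqref{pos}, $R$ increases from $R(0)=-v_T$, so it has exactly one zero $\kappa$ in $(0,k_*)$. At this zero (\ref{energy},\ref{pos}) give $\kappa R'(\kappa)=\langle w\psi_\kappa^2\rangle$. Taking the residue of $N_+=N/N_-$ shows that $a$ has an atom at $\kappa$, of weight
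\begin{equation}
A=\frac{v_T}{\langle w\psi_\kappa^2\rangle\,N_-(\kappa)},
\label{A}
\end{equation}
and no other weight below $k_*$.

For $\kappa<k<k_*$ we then have $|\Prob(M>z)-Ae^{-\kappa z}|\le e^{-kz}$ at all real $z$. Averaging over $W_c$ gives
\begin{equation}
\big|F(z,c)-A\psi_\kappa(c)e^{-\kappa z}\big|\le\psi_k(c)\,e^{-kz}.
\end{equation}
The Perrin form thus holds asymptotically throughout the family, with amplitude \eqref{A}.

\textit{Isotropic tumbles:} We now specialize to the model of~\cite{TC}, in units where $v=\alpha=1$, and put $b=1-\eps$. Here $\psi_k=1/(1-kw)$. The condition $R(\kappa)=0$ reads $\langle\psi_\kappa\rangle=1$, which is \eqref{TC} in 3D and $\kappa=2\eps/(1-\eps^2)$ in 2D. The trajectory defining $M$ starts from a uniform orientation, so $M$ has the law of the height itself.

The function $R$ has cuts along $s=1/w(c)$, $-1<c<1$. On them the Plemelj formula gives $N(s+i0)=\eps/(w^2\bar\zeta)$, with
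\begin{equation}
\zeta(c)=\begin{cases}
1/w+i/\sqrt{1-c^2},&d=2,\\
1/w-\operatorname{artanh}c+i\pi/2,&d=3.
\end{cases}
\end{equation}
Thus $\pi\xi=\theta(c)\equiv\arg\zeta(c)$ on the cuts. Between them, $\xi=1$ on $(\kappa,1/b)$ and $\xi=0$ elsewhere. Eq.~\eqref{Npm} becomes
\begin{align}
N_+(k)&=\frac{1-kb}{1-k/\kappa}\exp\Big[\frac k\pi\int_\eps^1\frac{\theta\,dc}{1-kw}\Big],\label{Nrtp}\\
N_-(k)&=\exp\Big[\frac k\pi\int_{-1}^\eps\frac{\theta\,dc}{1-kw}\Big].
\end{align}
Using $\im N_+=\im N/N_-$ in \eqref{mix}, we find the complete density profile
\begin{equation}
\begin{aligned}
P(z)={}&\Phi\,\delta(z)+A\kappa\,e^{-\kappa z}\\
&+\eps\int_\eps^1\frac{\omega(c)\,e^{-z/w}\,dc}{w^4\,|\zeta(c)|^2\,N_-(1/w)}.
\end{aligned}
\label{profile}
\end{equation}
The wall fraction $\Phi=N_+(-\infty)$ and the mean height $\E Z=N_+'(0)$ are
\begin{align}
\Phi&=\kappa b\,\exp\Big[-\frac1\pi\int_\eps^1\frac{\theta\,dc}{c-\eps}\Big],\label{Phi}\\
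\E Z&=\frac1\kappa-b+\frac1\pi\int_\eps^1\theta\,dc.\label{mean}
\end{align}

The behaviour close to the wall is set by large $s$, where $\theta\simeq\pi\omega(\eps)/s$. Since $\theta$ vanishes smoothly at $c=\eps$, \eqref{Nrtp} gives $|N_+(s+i0)|\to\Phi$. Hence $P(z)\simeq\Phi\,\omega(\eps)\ln(1/z)$ as $z\to0^+$. A logarithm of this kind was found without gravity in~\cite{Frydel}.

In 2D the integrals (\ref{Phi},\ref{mean}) can be done. Solving $\tan\theta=w/\sqrt{1-c^2}$ gives $w=r\sin\theta$ for $0<\theta<\pi/2$, where
\begin{equation}
\begin{aligned}
r&=\sqrt{1-\eps^2\cos^2\theta}-\eps\sin\theta\\
&=\sqrt{1-\eps^2}\;e^{-\operatorname{arsinh}(q\sin\theta)}
\end{aligned}
\end{equation}
and $q=\eps/\sqrt{1-\eps^2}$. Integration by parts leaves $\int w\,d\theta$, which is elementary, and $\int\ln w\,d\theta$. For the latter, differentiation in $q$ shows that $\int_0^{\pi/2}\operatorname{arsinh}(q\sin\theta)\,d\theta$ equals $\mathrm{Ti}_2(q)\equiv\int_0^q u^{-1}\arctan u\,du$. We obtain
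\begin{align}
\Phi&=\frac{\sqrt2\,\eps\;e^{-\mathrm{Ti}_2(q)/\pi}}{(1+\eps)^{3/4}(1-\eps)^{1/4}},\\
\E Z&=\frac1{2\eps}-\frac12+\frac\eps4-\frac{\eps\sqrt{1-\eps^2}+\arcsin\eps}{2\pi\eps}.
\end{align}

These tend to 1 and 0 at collapse ($\eps\to1$), as they must. For $\eps\to0$, the ratio $\Phi/\kappa$ of wall population to bulk density tends to $1/\sqrt2$. This agrees with the wide-channel limit of~\cite{Frydel}, and with the value $1.40(2)$ simulated for two walls in~\cite{Elgeti}.

\textit{Gravitational collapse:} In~\cite{TC} the proximal region was taken to be about one run length thick. Eq.~\eqref{profile} shows that this fails under strong gravity in 3D.

Eq.~\eqref{TC} is equivalent to $\eps=\coth\kappa-1/\kappa$. Direct integration then gives $\langle\psi_\kappa^2\rangle=\sinh^2\kappa/\kappa^2$. Since $\kappa w\psi_\kappa=\psi_\kappa-1$, the amplitude \eqref{A} becomes
\begin{equation}
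A=\frac{\eps\,\kappa^3}{(\sinh^2\kappa-\kappa^2)\,N_-(\kappa)}.
\end{equation}
For $c<\eps$ the variable $-W_c$ is exponential with mean $|w|$. The density of $Y$ at $z<0$ is therefore $\langle m\,e^{z/|w|}\rangle/\eps\le\Phi/\eps$, and \eqref{MY} implies $1/N_-(\kappa)\le\Phi/(\eps\kappa)$. Also $1-\Phi\ge(1-\eps)/2$, because rising particles are off the wall. The share of the suspended particles held by the Perrin term thus obeys
\begin{equation}
\frac{A}{1-\Phi}\le\frac{1+\eps}{1-\eps}\;\frac{\kappa^2}{\sinh^2\kappa-\kappa^2}.
\label{share}
\end{equation}

Near collapse $\kappa\simeq1/b$, and this bound vanishes as $8\kappa^3e^{-2\kappa}$. Almost all suspended particles then belong to the integral in \eqref{profile}. Relative to the Perrin term, that integral decays asymptotically over the length
\begin{equation}
\frac1{1/b-\kappa}=\frac{b}{\kappa(\coth\kappa-1)}\simeq\frac{e^{2\kappa}}{2\kappa^2},
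\end{equation}
which diverges even as the sediment shrinks.

At $\eps=0.7$, one of the values simulated in~\cite{TC}, $\kappa\simeq3.30$. The share \eqref{share} is already below $36\%$, and the above length is about 34 run lengths. The effect is easy to miss on a logarithmic plot, since $1/b$ exceeds $\kappa$ by only $1\%$.

\textit{Rotational diffusion:} For ABPs we restore units. The $y_\pm$ are now entire in $k$, and $y_-(\eps;k)\ge1$ for $k>0$. By \eqref{jump}, the positive zeros $\kappa_n$ of $R$ are the positive eigenvalues of
\begin{equation}
D_r\Delta\psi+k\,w\,\psi=0
\label{eig}
\end{equation}
on $-1\le c\le1$. We write $\psi_n$ for the eigenfunctions, normalized by $\psi_n(\eps)=1$. The positive poles $\mu_n$ of $R$ are the eigenvalues of the same equation on $\eps\le c\le1$, with $\psi(\eps)=0$.

Since $R$ increases between its poles and $R(0)<0$, we have $0<\kappa_0<\mu_0<\kappa_1<\mu_1<\dots$. For $s>0$ the phase $\xi$ is 1 on the intervals $(\kappa_n,\mu_n)$ and 0 elsewhere, so that
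\begin{equation}
N_+(k)=\prod_{n\ge0}\frac{1-k/\mu_n}{1-k/\kappa_n}.
\label{prod}
\end{equation}

The large eigenvalues follow from the uniform Airy and Bessel approximations at a simple turning point and at a regular singular point~\cite{Olver}. Put $I(c)=\int_\eps^c\{w(c')/[D_r(1-c'^2)]\}^{1/2}dc'$. For $\eps<c<1$ and large $k$, the solution that decays into $c<\eps$ oscillates as $\sin[\sqrt k\,I(c)+\pi/4]$. The one that vanishes at $\eps$ oscillates as $\sin[\sqrt k\,I(c)+\pi/12]$. The one regular at $c=1$ oscillates as $\cos[\sqrt k\,(I(1)-I(c))-(d-2)\pi/4]$. The phase errors are $O(k^{-1/2})$, and matching gives
\begin{equation}
\begin{aligned}
I(1)\sqrt{\kappa_n}&=\pi\big(n+\tfrac{d-1}4\big)+O(1/n),\\
I(1)\sqrt{\mu_n}&=\pi\big(n+\tfrac{d-1}4+\tfrac16\big)+O(1/n).
\end{aligned}
\label{wkb}
\end{equation}

Closing the contour in \eqref{main} to the right now yields, for $z>0$,
\begin{align}
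F(z,c)&=\sum_{n\ge0}A_n\,\psi_n(c)\,e^{-\kappa_nz},\label{series}\\
A_n&=\Big(1-\frac{\kappa_n}{\mu_n}\Big)\prod_{l\ne n}\frac{1-\kappa_n/\mu_l}{1-\kappa_n/\kappa_l}>0.\label{An}
\end{align}

For $c<\eps$, \eqref{series} is just \eqref{down}. To justify it for all $c$, put $f_k=N_+\psi_k$. Its only poles in $\re k>0$ are the $\kappa_n$, since the zeros of $N_+$ cancel the poles of $\psi_k$. By \eqref{pos} and $|N_-|\ge1$,
\begin{equation}
|f_k(\eps)|\le|N|,\qquad \mathcal E(f_k)\le\frac{v_T|k|^2}{D_r}\,\frac{\im N}{\im k}.
\end{equation}
By \eqref{herg}, both $N$ and $\im N/\im k$ are $O(|k|^2)$ when $k$ stays a fixed distance from the poles. The Poincar\'e inequality $\langle|f-f(\eps)|^2\rangle\le{\rm const}\times\mathcal E(f)$ then makes $f_k$ of order $|k|^2$ in root mean square.

Integrating $F$ three times from $z$ to $\infty$ inserts a factor $k^{-3}$ in \eqref{main}, so the contour can be pushed to $+\infty$ through the gaps between poles. Finally, $A_n\le1$, and \eqref{A} holds at every $\kappa_n$; with \eqref{energy} this gives $\mathcal E(A_n\psi_n)\le v_T\kappa_n/D_r$. The resulting series can therefore be differentiated term by term for $z>0$. This proves \eqref{series}, with convergence in mean square over $c$.

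Eq.~\eqref{An} supplies the coefficients that were sought by iteration in~\cite{Wagner}, and it holds in 3D as well as 2D. Interlacing also gives simple bounds, such as
\begin{equation}
1-\frac{\kappa_0}{\mu_0}<A_0<\frac{1-\kappa_0/\mu_0}{1-\kappa_0/\kappa_1}.
\label{A0}
\end{equation}

\textit{Wall layer:} ABPs leave the wall at $c=\eps$, where $m(c)$ is singular. To find the singularity, replace the eigenvalues in \eqref{prod} by the leading terms of \eqref{wkb}. Their relative errors are $O(n^{-2})$, so this changes the product by a factor that converges as $|k|\to\infty$ in $\re k\le0$. We then use the identity $\prod_{n\ge0}[1+u^2/(n+e)^2]=\Gamma(e)^2/[\Gamma(e+iu)\Gamma(e-iu)]$, valid for any offset $e>0$. Stirling's formula gives
\begin{equation}
N_+(k)\simeq K(-k)^{-1/6},\quad
K=\lim_{n\to\infty}\kappa_n^{1/6}\prod_{l<n}\frac{\kappa_l}{\mu_l}.
\label{K}
\end{equation}
By Karamata's Tauberian theorem~\cite{Feller}, $\Prob(M\le z)\simeq Kz^{1/6}/\Gamma(7/6)$ as $z\to0$.

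Let $x=\arccos c-\arccos\eps>0$ be the angular distance from the escape direction, and let $\ell=v\sqrt{1-\eps^2}/D_r$. Take $x\to0$ at fixed $u=(\ell s)^{1/3}x$. The Airy approximation gives $\psi_s(c)\to\Ai(u)/\Ai(0)$. This is the Laplace transform of $\ell x^3/(9G)$, where $G$ is a gamma variable of shape $1/3$. Hence $|W_c|/x^3$ tends in law to $\ell/(9G)$.

On $c<\eps$ the function $p\psi_s'$ is increasing, and $\psi_s'(\eps^-)=O(s^{1/3})$. Thus $1-\psi_s\le{\rm const}\times xs^{1/3}$, which implies $\Prob(|W_c|>z)\le{\rm const}\times xz^{-1/3}$. The variable $|W_c|^{1/6}/\sqrt x$ is therefore uniformly integrable, and we may pass to the limit in $m(c)=\Prob(M\le|W_c|)$. With $\E\,G^{-1/6}=\Gamma(1/6)/\Gamma(1/3)$, the result is
\begin{equation}
m\simeq B\sqrt x,\qquad B=\frac{6K}{\Gamma(1/3)}\Big(\frac\ell9\Big)^{1/6}.
\label{sqrt}
\end{equation}
The square root was found in~\cite{Tzella}, for a 2D channel without gravity, from a similarity ansatz supported by numerics. Here it follows from the global solution, together with its amplitude.

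For weak gravity this amplitude becomes elementary. Expanding \eqref{ode} at small $k$ gives $\kappa_0\simeq v_T/D$, with $D=v^2/[d(d-1)D_r]$. By \eqref{A0}, $A_0\to1$, so $\rho=\kappa_0$ is the density just outside the boundary layer. The other eigenvalues have nonzero limits, and \eqref{wkb} is uniform as $\eps\to0$.

Hence $(1-k/\kappa_0)N_+(k)$ has a limit $H(k)$, with $|H(iy)|\simeq y^{5/6}\lim(K/\rho)$ at large $y$. The symmetry $c\to-c$ at $\eps=0$ shows that $N_-(k)\to H(-k)$. From \eqref{RN} we get, at $\eps=0$,
\begin{equation}
R(k)=\frac{Dk}{H(k)H(-k)}.
\end{equation}
On the other hand, the Airy approximation in \eqref{jump} gives
\begin{equation}
|R(iy)|\simeq\sqrt3\,D_r\,\omega(0)\,\frac{|\Ai'(0)|}{\Ai(0)}\,\ell^{1/3}y^{-2/3}.
\end{equation}
Comparing the two expressions fixes $\lim(K/\rho)$. We insert this in \eqref{sqrt}, using $|\Ai'(0)|/\Ai(0)=3^{1/3}\Gamma(2/3)/\Gamma(1/3)$ and $\Gamma(1/3)\Gamma(2/3)=2\pi/\sqrt3$. This gives $(B/\rho)^2\to6D/[\pi\omega(0)D_r]$, that is,
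\begin{equation}
B\simeq\frac{\rho v}{D_r}\times
\begin{cases}\sqrt3,&d=2,\\ \sqrt{2/\pi},&d=3.\end{cases}
\end{equation}

\textit{Conclusion:} We have derived the full steady state of ideal sedimenting swimmers in 2D and 3D, for every $v_T<v$ and for a family of reorientation laws running from isotropic tumbles to rotational diffusion. The decay rate of~\cite{TC} is the first positive pole in \eqref{main}. The rest of that formula fixes the distal amplitude, the proximal profile and the population of the wall. Under strong gravity in 3D, as might be reached in a centrifuge, the proximal part holds nearly all the suspended particles of the isotropic model.

The method requires a swimmer to lose its memory whenever its vertical velocity changes sign. It therefore does not cover tumbles combined with rotational diffusion during runs, where the sign can change in two distinct ways. Translational noise, wall torques and hydrodynamic interactions also remain outside its scope.

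\end{document}
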